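\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newenvironment{ProofOf}[1]{\par\noindent{\bfseries Proof of #1. }}
{\mbox{}\hfill\rule{6pt}{6pt}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Long time behaviour of particles in a vibrating medium:
finite energy data and convergence to a stationary state}
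\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Vlasov equation with memory which describes particles coupled to a
vibrating medium. Vavasseur proved that its solutions approach the set of states
whose spatial density does not depend on time. We extend this result to all
finite energy data, with no growth condition on the external potential, and we
show that the medium splits into a static field and a free wave. In dimension
one, we prove that the attracting set consists of true stationary states. For
uniformly convex potentials, small mass and a class of relaxation kernels, we
then prove that every measure solution of finite energy converges to a single
stationary state. Counterexamples show that convergence fails in general, and
that the Wiener condition on the coupling cannot be dropped. For finitely many
particles, it can be replaced by a non-resonance condition.
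\end{abstract}

{\small\noindent{\bf Keywords.} Vlasov-wave system. Global attraction.
Adiabatic invariants.

\noindent{\bf Math.~Subject Classification.} 82C70, 35Q83, 35B40, 37K05.}

\section{Introduction}

\subsection{Presentation of the model}

We are concerned with the behaviour, as $t\to\infty$, of the solutions of
\begin{gather}
\label{kin}
\partial_t f+v\cdot\nabla_x f=\nabla_x(V+\Phi)\cdot\nabla_v f,
\qquad f|_{t=0}=f_0,\qquad (x,v)\in\R^d\times\R^d,\\
\label{Phi}
\Phi(t)=\Phi_0(t)-\int_0^t p(t-s)\,\Sigma*\rho(s)\ud s,
\qquad \rho(t)=\int_{\R^d}f(t,\cdot,v)\ud v .
\end{gather}
The datum $f_0$ is a finite non negative measure, so that systems of finitely
many particles are included. The main example is the Vlasov-wave system, in
which the particles interact with membranes vibrating in a transverse variable
$y\in\R^n$:
\begin{equation}
\label{VW}
\begin{gathered}
(\partial_t^2-c^2\Delta_y)\Psi=-(\sigma_1*\rho)(t,x)\,\sigma_2(y),\qquad
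(\Psi,\partial_t\Psi)|_{t=0}=(\Psi_0,\Psi_1),\\
\Phi(t,x)=\iint\sigma_1(x-x')\sigma_2(y)\Psi(t,x',y)\ud x'\ud y .
\end{gathered}
\end{equation}
For this system we assume
\begin{itemize}
\item[\bf(A)] $n\ge3$; $\sigma_1,\sigma_2\in C_c^\infty$ are radial, non
negative and non zero; $\Psi_0\in L^2(\R^d_x;\dot H^1(\R^n_y))$ and
$\Psi_1\in L^2(\R^d\times\R^n)$.
\end{itemize}
The last two conditions only say that the medium has finite energy.

The model was introduced for one particle by Bruneau and De Bi\`evre
\cite{BdB}, and the Cauchy problem for its kinetic version was solved in
\cite{BGV}. The closest earlier result is the main theorem of Vavasseur
\cite[Theorems 1.1 and 4.1]{Va}. It states that $\rho$ becomes quasi-stationary
and that $f$ approaches the set $SEq$ defined below. It assumes
\begin{equation}
\label{old}
\nabla\Phi_0\in(L^1\cap L^\infty)(\R_+;L^\infty),\qquad
|\nabla V|\le\alpha+\beta V,
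\end{equation}
and a Wiener condition, in the spirit of Komech, Spohn and Kunze \cite{KSK}.
For \eqref{VW}, the first part of \eqref{old} is obtained from integrability
conditions on $(\Psi_0,\Psi_1)$. When $d\ge2$, the set $SEq$ may contain states
which are not stationary \cite[Appendix A]{Va}. The case $d=1$ and the
convergence of $f(t)$ or $\rho(t)$ were left open.

The other results known to us concern special regimes. Goudon and Vivion
\cite{GVi} proved Landau damping near homogeneous states. Goudon, Marcos,
Oudeville and Rota Nodari \cite{GMOR} described the equilibria and the
linearized dynamics of $N$ particles, and obtained a decay rate for two
particles on the line with prepared data. For phase mixing in a fixed confining
potential, see \cite{CL}.

\subsection{Statement of the results}

\subsubsection*{Relaxation for finite energy data}

We set $\mathscr E(f)=\int(V+|v|^2/2)\ud f$ and assume
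\begin{itemize}
\item[\bf(H1)] $f_0\ge0$ has finite mass $\mm$, and $\mathscr E(f_0)<\infty$;
\item[\bf(H2)] $0\le V\in W^{2,\infty}_{loc}$ and
$\Phi_0\in C(\R_+;W^{2,\infty})$; $\Sigma\in C_0^2$, $\hat\Sigma\ge0$ and
$\operatorname{supp}\hat\Sigma=\R^d$; $p=P'\in L^1_{loc}(\R)$, where
$P\in L^1(\R)$ is even and $\hat P\le0$.
\end{itemize}
Put $\kappa=-P(0)$, $w=-\hat P/2\pi$ and $\varsigma=(2\pi)^{-d}\hat\Sigma$. By
Bochner's theorem, $\int w=\kappa$ and $\int(1+|\xi|^2)\ud\varsigma<\infty$. We
define
\[
\cX=L^2(\R^d,\varsigma),\qquad \cH=L^2(\R,w\ud\omega;\cX),\qquad
\cI b(x)=\Re\int e^{i\xi\cdot x}b(\xi)\ud\varsigma(\xi).
\]
The operator $\cI$ is bounded from $\cX$ to $W^{1,\infty}$. We replace
\eqref{old} by
\begin{itemize}
\item[\bf(H3)] $\Phi_0(t)=\Phi_1(t)+\cI\int e^{i\omega t}h(\omega)w(\omega)
\ud\omega$, with $\nabla\Phi_1\in L^1(\R_+;L^\infty)$ and $h\in\cH$.
\end{itemize}
The case $h=0$ contains the setting of \cite{Va}. The case $\Phi_1=0$ contains
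\eqref{VW} under {\bf(A)}, see Proposition \ref{wave}. The Wiener condition is
\begin{itemize}
\item[\bf(W)] $\hat P(\omega)\ne0$ for all $\omega\ne0$.
\end{itemize}
Let $\cS_t^\rho$ denote the transport of measures by the flow of the potential
$V-\kappa\Sigma*\rho$. Consider a finite measure $f\ge0$ with spatial density
$\rho$. It is \emph{stationary}, written $f\in Eq$, if $\cS^\rho_tf=f$ for all
$t$. It is \emph{spatially-stationary}, written $f\in SEq$, if $\cS^\rho_tf$ has
spatial density $\rho$ for all $t$. The distance $W$ is given by the dual norm
of $W^{1,\infty}$.

\begin{theo}
\label{main}
Assume {\bf(H1)-(H3)} and {\bf(W)}, and let $f$ solve \eqref{kin}-\eqref{Phi}.
\begin{enumerate}
\item Every weak star limit point of $f(t)$ as $t\to\infty$ belongs to $SEq$.
\item Suppose that $(f(t))_{t\ge0}$ is tight, which is the case if
$V(x)\to\infty$ as $|x|\to\infty$. Then, for all $T>0$ and all
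$\alpha\in(0,1)$, the following quantities tend to $0$ as $t\to\infty$:
\[
\begin{array}{llll}
(i)&\|\partial_t\Sigma*\rho(t)\|_{W^{1,\infty}},\qquad&
(iii)&\displaystyle\sup_{t\le t_1<t_2}
\frac{W(\rho(t_1),\rho(t_2))}{|t_2-t_1|^\alpha},\\[3mm]
(ii)&W(f(t),SEq),&
(iv)&\displaystyle\sup_{|s|\le T}W\big(f(t+s),\cS_s^{\rho(t)}f(t)\big).
\end{array}
\]
\item If $d=1$, then $SEq=Eq$. In particular $W(f(t),Eq)\to0$ for every tight
solution.
\end{enumerate}
\end{theo}

The second point is the main theorem of \cite{Va} without \eqref{old}, and with
every $\alpha<1$ in place of $\alpha=1/2$. The third point needs no further
moment of $f$ and no assumption on the shape of $V$. We also describe the medium
in the global energy norm. Let $\Gamma=(-c^2\Delta_y)^{-1}\sigma_2$.

\begin{theo}
\label{field}
Assume {\bf(A)}, {\bf(H1)}, $0\le V\in W^{2,\infty}_{loc}$ and
$\hat\sigma_2\ne0$ on $\R^n\setminus\{0\}$. For every solution of \eqref{kin},
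\eqref{VW} there is a free wave $\Psi_+$ of finite energy such that
\[
\big\|\nabla_y\big(\Psi+(\sigma_1*\rho)\Gamma-\Psi_+\big)(t)\big\|_{L^2_{x,y}}
+\|\partial_t(\Psi-\Psi_+)(t)\|_{L^2_{x,y}}\xrightarrow[t\to\infty]{}0 .
\]
\end{theo}

\subsubsection*{Convergence to a single stationary state}

One would like $f(t)$ to converge. This is false in general (Proposition
\ref{sharp}). We prove it under the following assumption, in which
$\la\xi\ra=(1+|\xi|^2)^{1/2}$.
\begin{itemize}
\item[\bf(C)] $d=1$; $V\in C^\infty$, $0<K_-\le V''\le K_+$, and $V^{(j)}$ is
bounded for each $j\ge2$;\\
$C^{-1}\la\xi\ra^{-2\ell}\le\hat\Sigma(\xi)\le C\la\xi\ra^{-2\ell}$ for some
integer $\ell\ge12$, and $\Phi_0\in H^1(\R_+;H^{2\ell})$;\\
$-\hat P(\omega)\ge C^{-1}\la\omega\ra^{-2}$, $p\in C^1(0,\infty)$ and
$\int_0^\infty(1+t)|p'(t)|\ud t<\infty$.
\end{itemize}

\begin{theo}
\label{conv}
There exists $\delta>0$, depending only on $K_\pm$, with the following property.
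Assume {\bf(H1)-(H2)}, {\bf(C)} and $\kappa\mm\|\Sigma''\|_\infty\le\delta$. Then
there is $f_\infty\in Eq$ such that $W(f(t),f_\infty)\to0$ as $t\to\infty$.
\end{theo}

The datum $f_0$ needs no regularity, and $f_0/\mm$ need not be close to a
stationary state. The harmonic potential, which produces no phase mixing, is
allowed. The basic example is $p(t)=e^{-t}$ for $t>0$. Up to a constant factor,
it comes from \eqref{VW} with $n=3$, $c=1$ and the Bessel form factors
$\hat\sigma_1=\la\xi\ra^{-\ell}$, $\hat\sigma_2=\la k\ra^{-1}$. Form factors in
$C_c^\infty$ do not satisfy {\bf(C)}. For them we obtain Theorems \ref{main} and
\ref{field}, and we do not know whether Theorem \ref{conv} holds.

\subsubsection*{The $N$-particle system and the role of the assumptions}

Let $Z=\{\omega\ne0:\hat P(\omega)=0\}$. This set is discrete under {\bf(A)}.

\begin{theo}
\label{part}
Assume {\bf(H2)-(H3)}, that $Z$ is countable and that $(Z+Z)\cap Z=\emptyset$.
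Let $f=\frac1N\sum_{j=1}^N\delta_{(q_j,\dot q_j)}$ be a solution with bounded
positions. Then the conclusions of Theorem \ref{main} hold, and
$\dot q_j(t)\to0$ for all $j$.
\end{theo}

\begin{proposition}
\label{sharp}
\begin{enumerate}
\item Theorem \ref{main} fails without {\bf(W)}. In any dimension $d$, there are
parameters satisfying {\bf(A)}, a confining $V$ and a solution $f$, smooth and
compactly supported in $(x,v)$, whose spatial density is periodic and not
constant in time. The same occurs for a kernel satisfying {\bf(H2)} with
$Z=\{-1,1\}$.
\item The density $\rho(t)$ need not converge in Theorem \ref{main}. For $d=2$,
$n=3$, any form factors as in {\bf(A)} and $\Psi_0=\Psi_1=0$, there are a smooth
confining $V$ and a one-particle solution whose position accumulates on a whole
circle.
\item Theorem \ref{conv} fails without the smallness condition. It also fails,
for any mass, if $V$ is only convex and confining.
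\end{enumerate}
\end{proposition}

Thus, for some kernels, all bounded $N$-particle solutions come to rest while a
smooth kinetic solution oscillates forever.

\subsection{Organization of the paper}

Section \ref{sec2} shows that \eqref{VW} fits our hypotheses and proves that
$SEq=Eq$ when $d=1$. Section \ref{sec3} contains the energy estimates, and
Section \ref{sec4} proves Theorems \ref{main} and \ref{field}. The dissipation
mechanism and the Tauberian strategy in these two sections are those of
\cite{Va,KSK}. Section \ref{sec5} proves Theorem \ref{conv}: the dissipation
controls the drift of the action variable, whose distribution therefore
converges. Section \ref{sec6} treats $N$ particles, and the appendix contains
the counterexamples.

\subsection{Notations and conventions}

We write $\hat g(\xi)=\int e^{-i\xi\cdot x}g\ud x$ and $J=\int v f\ud v$. The
distance $W$ metrizes the convergence of finite non negative measures against
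bounded continuous functions. Solutions are continuous in time for $W$. They
exist under {\bf(H1)-(H2)}, and they are transported by the characteristics
$\ddot Q=-\nabla(V+\Phi)(t,Q)$, see \cite[Sections 2.2 and 3.2]{Va}. Our results
apply to every solution. We shall use that, along a characteristic,
\begin{equation}
\label{char}
(2V(Q)+|\dot Q|^2)^{1/2}\ \text{ varies by at most }\
\int_s^t\|\nabla\Phi\|_\infty\ \text{ on }[s,t].
\end{equation}

\section{Preliminary discussion}\label{sec2}

\subsection{The Vlasov-wave system}

Solving the wave equation turns \eqref{VW} into \eqref{Phi}, see \cite{BGV}. One
finds
\[
\Sigma=\sigma_1*\sigma_1,\qquad
p(t)=\frac1{(2\pi)^n}\int\frac{\sin(c|k|t)}{c|k|}\,\hat\sigma_2(k)^2\ud k,
\]
and $\Phi_0$ is the potential created by the free wave with data
$(\Psi_0,\Psi_1)$. By \cite[Proposition 2.2 and its proof]{Va}, $P\in L^1(\R)$
and
\begin{equation}
\label{Phat}
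\hat P(\omega)=-C_{n,c}\,|\omega|^{n-3}\hat\sigma_2(\omega/c)^2,
\qquad C_{n,c}>0,
\end{equation}
where the radial function $\hat\sigma_2$ is seen as a function of one variable.

\begin{proposition}
\label{wave}
Under {\bf(A)}, the parameters $(\Sigma,p,\Phi_0)$ satisfy {\bf(H2)-(H3)} with
$\Phi_1=0$, and $\int_0^\infty t|p'(t)|\ud t<\infty$. Condition {\bf(W)} means
that $\hat\sigma_2\neq0$ on $\R^n\setminus\{0\}$.
\end{proposition}

\begin{ProofOf}{Proposition \ref{wave}}
The functions $\hat\sigma_1,\hat\sigma_2$ are analytic, hence non zero almost
everywhere. The function $\omega^2\hat P$ has three integrable derivatives, so
$p'(t)=O(t^{-3})$. Comparing the two expressions of $P$, we see that
\begin{equation}
\label{image}
2w\ud\omega\ \text{ on }\R_+\ \text{ is the image of }\
\frac{\hat\sigma_2(k)^2}{(2\pi)^nc^2|k|^2}\ud k\ \text{ under }k\mapsto c|k|.
\end{equation}
Let $z_0=c|k|\hat\Psi_0-i\hat\Psi_1\in L^2(\R^d_\xi\times\R^n_k)$. Then
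\[
\Phi_0(t,x)=\frac{1}{(2\pi)^{d+n}}\Re\iint e^{i(c|k|t+\xi\cdot x)}\,
\frac{\hat\sigma_1(\xi)\hat\sigma_2(k)}{c|k|}\,z_0(\xi,k)\ud k\ud\xi,
\]
which belongs to $C(\R_+;W^{2,\infty})$ by the Cauchy-Schwarz inequality. Let
$z_0^\circ(\xi,|k|)$ be the spherical mean of $z_0$ in $k$. By \eqref{image},
{\bf(H3)} holds with
\[
h(\omega,\xi)=\mathbf 1_{\omega>0}\,
\frac{2\omega\,z_0^\circ(\xi,\omega/c)}{\hat\sigma_1(\xi)\hat\sigma_2(\omega/c)},
\qquad \|h\|_\cH^2\le2(2\pi)^{-d-n}\|z_0\|^2_{L^2}.
\]
The last claim follows from \eqref{Phat}.
\end{ProofOf}

\subsection{Spatially-stationary states in dimension one}

\begin{proposition}
\label{rigid}
Let $U\in W^{2,\infty}_{loc}(\R)$ be bounded from below. Let $(f_t)_{t\in\R}$ be
the transport of a finite measure $f_0\ge0$ on $\R^2$ by the flow of $U$. If the
spatial density of $f_t$ does not depend on $t$, then neither does $f_t$.
\end{proposition}

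We use the Cauchy transform in $v$, a classical tool for Benney's moment
equations \cite{GT}. Write $\sH=v^2/2+U(x)$ and $D=v\partial_x-U'\partial_v$. Let
$\zeta(x)$ be a continuous, nowhere real solution of $\zeta^2/2+U=E$, where
$E\in\mathbb C$ is a constant. Since $U'=-\zeta\zeta'$, we have
$D(v-\zeta)=-\zeta'(v-\zeta)$. Hence, for any function $u(t,x)$,
\begin{equation}
\label{key}
(\partial_t+D)\frac{u}{v-\zeta}
=\partial_xu+\frac{\partial_tu+\partial_x(\zeta u)}{v-\zeta}.
\end{equation}

\begin{ProofOf}{Proposition \ref{rigid}}
We may assume $U\ge0$. Let $\rho$ be the spatial density. Fix $s$ and set
$g_t=f_{t+s}-f_t$. This signed measure is transported by the flow, its spatial
density vanishes, and the spatial density of $|g_t|$ is at most $2\rho$. For
$\lambda>0$, put $\mu=\sqrt{2(U+\lambda)}$ and define a measure on $\R$ by
\[
\int b\ud F_t=\int\frac{b(x)}{v-i\mu(x)}\ud g_t(x,v),\qquad
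\text{so that }\ |F_t|\le\sqrt{2/\lambda}\,\rho .
\]
Take $\zeta=i\mu$ and $u\in C^1_c(\R^2)$. We integrate \eqref{key} along each
trajectory, and then against $g_0$. The left-hand side gives $0$, and so does
the term $\partial_xu$. Therefore
\[
\iint\big(\partial_tu+i\partial_x(\mu u)\big)\ud F_t\ud t=0 .
\]
In the variable $y(x)=\int_0^x\ud x'/\mu(x')$, the integrand is
$\mu^{-1}(\partial_t+i\partial_y)(\mu u)$. By Weyl's lemma,
$F_t=G(t+iy(x))\ud x$, where $G$ is holomorphic in the strip $\R+iy(\R)$. This
holds for every $t$, by continuity.

The bound on $F_t$, used for rational $t$, shows that
$M(x)=\sup_t|G(t+iy(x))|$ is integrable on $\R$. By the mean value inequality,
$G$ is bounded on each closed substrip. Moreover $M$ tends to $0$ along two
sequences going to $+\infty$ and $-\infty$. The three lines theorem gives $G=0$.

Now disintegrate $g_0$ as $g_0^x(\mathrm dv)\rho(\mathrm dx)$. For $\rho$-almost
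every $x$, the Cauchy transform of $g_0^x$ vanishes at
$i\sqrt{2(U(x)+\lambda)}$ for all rational $\lambda>0$. It thus vanishes in the
upper half-plane. Since $g_0^x$ is real, it is zero. Hence $f_s=f_0$.
\end{ProofOf}

\section{Energy estimates}\label{sec3}

We set $a(t)=\hat\rho(t)\in\cX$ for $t\ge0$, and $a(t)=a(0)$ for $t<0$. Thus
$\Sigma*\rho=\cI a$ and $\|a\|_\cX^2\le\mm^2\Sigma(0)$. By \eqref{char},
$\mathscr E(f(t))$ is locally bounded. Hence $a\in C^1(\R_+;\cX)$, with
$\dot a=-i\xi\cdot\hat J$. We define
\[
h_t(\omega)=h(\omega)+a(0)+\int_0^te^{-i\omega s}\dot a(s)\ud s\in\cH,\qquad
r(t)=\int e^{i\omega t}h_t(\omega)w(\omega)\ud\omega\in\cX .
\]
The function $h_t$ represents the radiated field. This is the usual realization
of a memory kernel by a bath of oscillators, see e.g.\ \cite{JP}. Since
$P(t)=-\int e^{i\omega t}w\ud\omega$, an integration by parts in \eqref{Phi}
gives
\begin{equation}
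\label{dec}
\Phi=\Phi_1-\kappa\,\Sigma*\rho+\cI r .
\end{equation}

\begin{proposition}
\label{energy}
Assume {\bf(H1)-(H3)}.
\begin{enumerate}
\item $\mathscr E(f(t))$, $\|h_t\|_\cH$ and $\|\dot a(t)\|_\cX$ are bounded on
$\R_+$.
\item If $\hat\theta\in C_c^\infty(\R\setminus(Z\cup\{0\}))$, then
$\theta*a(t)\to0$ in $\cX$ as $t\to\infty$.
\end{enumerate}
\end{proposition}

\begin{ProofOf}{Proposition \ref{energy}}
For $b\in\cX$ we have $\Re\la b,\dot a\ra_\cX=\int\nabla\cI b\cdot\mathrm dJ$.
It follows that
\[
\frac{\mathrm d}{\mathrm dt}\frac{\|a\|_\cX^2}2
=\int\nabla\Sigma*\rho\cdot\mathrm dJ,\qquad
\frac{\mathrm d}{\mathrm dt}\frac{\|h_t\|_\cH^2}2=\int\nabla\cI r\cdot\mathrm dJ .
\]
The derivative of $\mathscr E(f)$ is $-\int\nabla\Phi\cdot\mathrm dJ$, and the
total variation of $J$ is at most $(2\mm\mathscr E(f))^{1/2}$. By \eqref{dec},
\[
\frac{\mathrm d}{\mathrm dt}\Big(\mathscr E(f)+\frac12\|h_t\|_\cH^2
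-\frac\kappa2\|a\|_\cX^2\Big)=-\int\nabla\Phi_1\cdot\mathrm dJ
\le\|\nabla\Phi_1\|_\infty(2\mm\mathscr E(f))^{1/2}.
\]
Since $a$ is bounded and $\|\nabla\Phi_1\|_\infty$ is integrable, the first
claim follows.

For the second one, write $\theta=\vartheta'$ with
$\hat\vartheta=\hat\theta/(i\omega)$. Then $|\hat\vartheta|^2\le Cw$, and
Plancherel's theorem gives
\[
\|\vartheta*(\mathbf 1_{[0,T]}\dot a)\|_{L^2(\R;\cX)}\le C\|h_T-h_0\|_\cH\le C' .
\]
By Fatou's lemma, $\theta*a=\vartheta*\dot a$ belongs to $L^2(\R;\cX)$. It is
also Lipschitz, so it tends to $0$.
\end{ProofOf}

\section{Long time behaviour}\label{sec4}

\subsection{Relaxation of the force}

\begin{lemma}
\label{relax}
Assume {\bf(H1)-(H3)}. If {\bf(W)} holds, then for every $T>0$
\begin{equation}
\label{slow}
\lim_{t\to\infty}\ \sup_{|s|\le T}\|a(t+s)-a(t)\|_\cX=0 .
\end{equation}
Whenever \eqref{slow} holds for every $T$, we have $r(t)\to0$ in $\cX$. If in
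addition $(f(t))_{t\geq0}$ is tight, then $\dot a(t)\to0$ in $\cX$.
\end{lemma}

\begin{ProofOf}{Lemma \ref{relax}}
The functions $\theta$ with $\hat\theta\in C_c^\infty(\R\setminus\{0\})$ are
dense among the integrable functions of integral zero. By Proposition
\ref{energy}, $g*a(t)\to0$ for each $g\in L^1$ of integral zero. Take
$g=\theta_\epsilon(\cdot+s)-\theta_\epsilon$, where $\theta_\epsilon$ is a
mollifier. As $a$ is Lipschitz, $g*a(t)=a(t+s)-a(t)+O(\epsilon)$. This proves
\eqref{slow} for each fixed $s$, and the Lipschitz bound gives the uniformity.

Next, we have
\[
r(t)=\int e^{i\omega t}h_0\,w\ud\omega-\big((\mathbf 1_{\R_+}P)*\dot a\big)(t).
\]
The first term tends to $0$ by the Riemann-Lebesgue lemma. For
$g\in C^1_c(\R)$, \eqref{slow} gives $g*\dot a(t)=g'*a(t)\to0$. Since $\dot a$
is bounded, $g*\dot a(t)\to0$ for all $g\in L^1$. Hence $r(t)\to0$.

Suppose now that $f$ is tight. Fix $\xi$, and truncate the integrand of
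$\hat J(t,\xi)=\int ve^{-i\xi\cdot x}\ud f(t)$ smoothly to a large ball of
$\R^{2d}$. By tightness and the energy bound, the error is small uniformly in
$t$. By \eqref{dec}, the time derivative of the truncated integral is at most
$C(1+\|\nabla\Phi_1(t)\|_\infty)$. Hence $\hat J(\cdot,\xi)$ is uniformly
continuous. By dominated convergence in $\xi$, so is $\dot a:\R_+\to\cX$.
Together with \eqref{slow}, this forces $\dot a(t)\to0$.
\end{ProofOf}

\subsection{The omega-limit set}

\begin{lemma}
\label{omega}
Assume {\bf(H1)-(H3)} and \eqref{slow}. Let $t_k\to\infty$, $s_k\to s$, and
suppose that $f(t_k)\to f^*$ weakly star. Let $\rho^*$ be the spatial density of
$f^*$. Then $f(t_k+s_k)$ and $\cS^{\rho(t_k)}_{s_k}f(t_k)$ both converge weakly
star to $\cS_s^{\rho^*}f^*$, and $f^*\in SEq$.
\end{lemma}

\begin{ProofOf}{Lemma \ref{omega}}
The kinetic energy is bounded, so $\rho(t_k)\to\rho^*$ weakly star. Hence
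$\Sigma*\rho(t_k)\to\Sigma*\rho^*$ in $C^1_{loc}$. By \eqref{dec} and Lemma
\ref{relax}, for every $T$,
\[
\int_{-T}^T\|\nabla\Phi(t_k+t)+\kappa\nabla\Sigma*\rho(t_k)\|_\infty\ud t\to0 .
\]
Consider the flows of $V+\Phi(t_k+\cdot)$ and of $V-\kappa\Sigma*\rho(t_k)$ on
$[-T,T]$. By \eqref{char}, these flows and their inverses send bounded sets into
bounded sets, uniformly in $k$. By Gronwall's lemma, both converge locally
uniformly to the flow of $V-\kappa\Sigma*\rho^*$. Testing against functions in
$C_c$ gives the two limits.

Let $\rho_s^*$ be the spatial density of $\cS_s^{\rho^*}f^*$. It is the weak
star limit of $\rho(t_k+s)$, so \eqref{slow} gives
$\Sigma*\rho^*_s=\Sigma*\rho^*$. The continuous function
$\hat\rho_s^*-\hat\rho^*$ therefore vanishes on
$\operatorname{supp}\hat\Sigma=\R^d$.
\end{ProofOf}

\subsection{Proof of Theorems \ref{main} and \ref{field}}

\begin{ProofOf}{Theorem \ref{main}}
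The first point is contained in Lemma \ref{omega}. The third one is Proposition
\ref{rigid} with $U=V-\kappa\Sigma*\rho$.

We turn to the second point. If $V$ is confining, tightness follows from the
energy bound. Claim $(i)$ follows from Lemma \ref{relax}. By tightness, no mass
is lost in Lemma \ref{omega}, so all the limits there hold for $W$. Arguing along
subsequences, we obtain $(ii)$, $(iv)$ and
\[
\sup_{|s|\le T}W(\rho(t+s),\rho(t))\to0\quad\text{for every }T.
\]
This controls the quotient in $(iii)$ for $1/T\le t_2-t_1\le T$. Outside this
range we use $W(\rho(t_1),\rho(t_2))\le\min(C|t_2-t_1|,2\mm)$, which bounds the
quotient by $CT^{\alpha-1}+2\mm T^{-\alpha}$. Since $T$ is arbitrary, $(iii)$
follows.
\end{ProofOf}

\begin{ProofOf}{Theorem \ref{field}}
We first show that $h_t$ converges in $\cH$. For $0<S<T$, two integrations by
parts give
\begin{align*}
\la h_S-h_0,h_T-h_S\ra_\cH
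&=-\int_0^S\!\int_S^TP(t-s)\la\dot a(s),\dot a(t)\ra_\cX\ud t\ud s\\
&=\int_{-\infty}^S\int_S^\infty p'(t-s)
\la a(s)-a(S),a(t\wedge T)-a(S)\ra_\cX\ud t\ud s .
\end{align*}
The modulus of this quantity is at most
\[
\epsilon(S)=C\int_0^\infty\|a(S-s)-a(S)\|_\cX\int_s^\infty|p'(t)|\ud t\ud s .
\]
By \eqref{slow}, Proposition \ref{wave} and dominated convergence,
$\epsilon(S)\to0$. We also have
\[
\|h_T-h_0\|_\cH^2\ge\|h_S-h_0\|_\cH^2+\|h_T-h_S\|_\cH^2-2\epsilon(S).
\]
This shows first that the bounded function $\|h_t-h_0\|_\cH$ has a limit, and
then that $h_t$ is Cauchy.

Now set $u=\Psi+(\sigma_1*\rho)\Gamma$ and
$z=c|k|\hat u-i\widehat{\partial_t\Psi}$. Up to a constant, $\|z\|_{L^2}$ is the
energy norm of $(u,\partial_t\Psi)$. The wave equation reads
\[
\partial_tz=ic|k|z+\frac{\hat\sigma_1\hat\sigma_2}{c|k|}\,\dot a .
\]
By \eqref{image},
$\|e^{-ic|k|T}z(T)-e^{-ic|k|S}z(S)\|_{L^2}\le C\|h_T-h_S\|_\cH$. Hence
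$e^{-ic|k|t}z(t)$ has a limit $z_+$ in $L^2$. The free wave $\Psi_+$ associated
with $e^{ic|k|t}z_+$ has the required property.
\end{ProofOf}

\section{Convergence to a stationary state}\label{sec5}

In this section we work under the assumptions of Theorem \ref{conv}, with
$\delta\le K_-/4$. Condition {\bf(W)} holds. So does {\bf(H3)}, with $\Phi_1=0$:
extend $\Phi_0$ to a function of $H^1(\R;H^{2\ell})$ and take
$h=\hat\Phi_0/(|\hat P|\hat\Sigma)$. The Fourier transform identifies $\cX$ with
$H^{-\ell}$, and $\cI$ maps $\cX$ into $H^\ell$. Finally
$\Sigma\in C_b^{2\ell-2}$.

\subsection{Consequences of the dissipation}

Set $U(t)=V+\Phi(t)$. Since $p\in L^1$, there is a constant $M$ which bounds
$\Phi(t)$ and $\kappa\Sigma*\rho(t)$ in $C_b^{2\ell-2}$ for all $t$. We
introduce the convex set
\[
\cU=\big\{U:\ \|U-V\|_{C_b^{2\ell-2}}\le M,\quad K_-/2\le U''\le2K_+\big\}.
\]
By \eqref{dec} and Lemma \ref{relax}, $\Phi+\kappa\Sigma*\rho\to0$ in $H^\ell$.
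Since $\|\kappa\Sigma''*\rho\|_\infty\le K_-/4$, we have $U(t)\in\cU$ for large
$t$. We fix a smooth function $\eta$, equal to $0$ for $t\le0$ and to $1$ for
$t\ge1$.

\begin{lemma}
\label{L2}
The function $e(t)=\|\partial_t\Phi(t)\|_{H^\ell}$ belongs to $L^2(\R_+)$.
Moreover $\partial_t(\eta\rho)=(1+\partial_t)m$ for some
$m\in L^2(\R;H^{-\ell})$.
\end{lemma}

\begin{ProofOf}{Lemma \ref{L2}}
Let $m_0(t)=\mathbf 1_{t>0}\int_0^te^{s-t}\partial_s\rho(s)\ud s$, so that
$(1+\partial_t)m_0=\mathbf 1_{\R_+}\partial_t\rho$. The lower bound on $-\hat P$
and Plancherel's theorem give
\[
\int_0^T\|m_0\|^2_{H^{-\ell}}\ud t\le C\|h_T-h_0\|_\cH^2\le C'.
\]
The difference $\partial_t(\eta\rho)-\mathbf 1_{\R_+}\partial_t\rho$ is bounded
in $H^{-\ell}$ and supported in $0\le t\le1$. This proves the second claim. With
$p_+=\mathbf 1_{\R_+}p$, we have
\[
\partial_t\Phi=\partial_t\Phi_0-p(t)\,\Sigma*\rho(0)
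-\big((1+\partial_t)p_+\big)*_t(\Sigma*m_0).
\]
By {\bf(C)}, $p\in L^2$ and $(1+\partial_t)p_+$ is a finite measure. The first
claim follows.
\end{ProofOf}

\subsection{An observability lemma}

Let $U\in\cU$, with flow $\varphi_t$. The level sets of $\sH=v^2/2+U$ are
periodic orbits, together with one rest point. By Sturm's comparison theorem,
their periods $T(E)$ are at most $T_*=2\pi\sqrt{2/K_-}$. We denote by
$\la g\ra_E$ the time average of a function $g(x)$ on $\{\sH=E\}$. The action is
\[
I_U(E)=\frac1{2\pi}\,|\{\sH\le E\}| .
\]
Differentiating this area, we find the classical formula behind adiabatic
invariance \cite{Ar}: a variation $(\dot E,\dot U)$ changes the action at the
rate
\begin{equation}
\label{dI}
\dot I=\frac{T(E)}{2\pi}\big(\dot E-\la\dot U\ra_E\big).
\end{equation}
Fix $\phi\in C_c^\infty(0,\infty)$, and define
\[
\psi(E)=\frac{T(E)}{2\pi}\,\phi'(I_U(E)),\qquad
B_Ug(x,v)=\psi(\sH)\big(g(x)-\la g\ra_\sH\big).
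\]
The function $\psi(\sH)$ is supported in a fixed compact set, and at a fixed
positive distance from the rest point. There the flow and the period are bounded
in $C^{2\ell-3}$, uniformly on $\cU$, and they depend smoothly on $U$. Hence
$\psi$ is bounded in $C^{2\ell-3}$, and
\begin{equation}
\label{BLip}
\|B_Ug-B_{\tilde U}g\|_\infty\le C\|U-\tilde U\|_{C_b^2}\|g\|_{C_b^1}
\qquad(U,\tilde U\in\cU).
\end{equation}
The next lemma says that $B_Ug$ can be observed through $\partial_t\rho$, with
no loss of derivatives.

\begin{lemma}
\label{obs}
Let $U\in\cU$, and let $g\in L^2(\R;H^\ell)$ be supported in $0\le t\le1$. There
exist $\chi\in H^1(\R;C^1_b(\R^2))$ and $\beta\in H^1(\R;H^\ell(\R))$ such that
\begin{gather*}
(\partial_t+D)\chi=B_Ug+\partial_t\beta,\\
\int\la t\ra^4\big(\|\chi\|^2_{C_b^1}+\|\beta\|_{H^\ell}^2
+\|\partial_t\beta\|_{H^\ell}^2\big)\ud t\le C\|g\|^2_{L^2H^\ell}.
\end{gather*}
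The constant $C$ does not depend on $U$.
\end{lemma}

\begin{ProofOf}{Lemma \ref{obs}}
After a cut-off which does not change $B_Ug$, the function $g$ is supported in a
fixed bounded interval in $x$. Hats now denote the Fourier transform in time,
with dual variable $\tau$. We set
\[
N(\tau)=\sum_{l\le2}\|\partial_\tau^l\hat g(\tau)\|_{H^\ell},\qquad
\text{so that }\ \|N\|_{L^2}\le C\|g\|_{L^2H^\ell}.
\]
Let $\tau_0=\pi/(2T_*)$, and take $\theta\in C_c^\infty(-2\tau_0,2\tau_0)$ equal
to $1$ on $[-\tau_0,\tau_0]$. With $g^\sharp=(1-\theta)\hat g$, we split
\[
B_U\hat g=\theta B_U\hat g-\psi(\sH)\la g^\sharp\ra_\sH+\psi(\sH)g^\sharp .
\]

{\it First step: the first two terms.}
Put
\[
\hat\chi_1=\theta(\tau)\int_0^{T(\sH)}\frac{e^{i\tau s}-1}{e^{i\tau T(\sH)}-1}\,
(B_U\hat g)\circ\varphi_s\ud s-\frac{\psi(\sH)\la g^\sharp\ra_\sH}{i\tau}.
\]
The term $-1$ in the numerator does not contribute, because $B_U\hat g$ has zero
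average on each orbit. An integration by parts in $s$ then shows that
$(i\tau+D)\hat\chi_1$ is the sum of the first two terms. The kernel is smooth,
since $|\tau T|\le\pi$ on the support of $\theta$. Therefore
$\la\tau\ra\|\partial_\tau^l\hat\chi_1\|_{H^3(\R^2)}\le CN(\tau)$ for $l\le2$.
By Plancherel's theorem and $H^3(\R^2)\subset C^1_b$, the function $\chi_1$
satisfies the required bounds.

{\it Second step: a resolvent estimate.}
Let $E$ lie in a bounded subset of $\mathbb C$, with $0<\epsilon=|\Im E|\le1$.
Let $\zeta$ be one of the two continuous roots of $\zeta^2=2(E-U)$. We have
$|\zeta|^2\ge2\epsilon$ and $|\Re\zeta\,\Im\zeta|=\epsilon$, and $U$ is
comparable to $x^2$ at infinity. Hence
\begin{equation}
\label{zeta}
C^{-1}\sqrt\epsilon\,\la x\ra\le|\zeta|\le C\la x\ra,\qquad
|\Im\zeta|\ge C^{-1}\epsilon\la x\ra .
\end{equation}
Set $Y=\zeta\partial_x$ and $\|z\|_*^2=\int|z|^2\la x\ra^{-1}\ud x$. We claim
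that, for real $\tau\ne0$, the operator $i\tau+Y$ has an inverse $R_\tau$ with
\begin{equation}
\label{res}
\|R_\tau b\|_*\le\frac{C}{\epsilon|\tau|}\|b\|_* .
\end{equation}
Indeed, the equation is $z'+i\tau z/\zeta=b/\zeta$, and
$\Re(i\tau/\zeta)=\tau\Im\zeta/|\zeta|^2$ has a constant sign. Suppose that it
is positive; the other case is symmetric. For compactly supported $b$, solve
from $x=-\infty$, multiply by $\bar z$ and integrate. This gives
\[
|\tau|\int\frac{|\Im\zeta|}{|\zeta|^2}|z|^2\le\int\frac{|b||z|}{|\zeta|}
\le\Big(\int\frac{|\Im\zeta|}{|\zeta|^2}|z|^2\Big)^{1/2}
\Big(\int\frac{|b|^2}{|\Im\zeta|}\Big)^{1/2}.
\]
With \eqref{zeta} and density, we obtain \eqref{res}. A non zero homogeneous
solution has monotone modulus, hence infinite norm, so the inverse is unique. It
commutes with $Y$, and $\partial_\tau R_\tau=-iR_\tau^2$.

{\it Third step: higher derivatives.}
Let $z=R_\tau g^\sharp$ and $u=z/\zeta$. Both vanish for $|\tau|\le\tau_0$. Since
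$Y\zeta=-U'$, the coefficients of $Y^j$ are polynomials in $\zeta$ and in the
derivatives of $U$. They are bounded on the support of $g^\sharp$, uniformly in
$\epsilon$. Using \eqref{res} and $Y^{\ell+1}z=Y^\ell g^\sharp-i\tau Y^\ell z$,
we get, for $l\le2$,
\[
|\tau|\sum_{j\le\ell}\|\partial_\tau^lY^jz\|_*+\|\partial_\tau^lY^{\ell+1}z\|_*
\le C\epsilon^{-3}N(\tau).
\]
By induction on $j$, the function $\partial_x^ju$ is a linear combination of
terms
\[
\zeta^{-1-i-2\nu}\,U^{(k_1)}\cdots U^{(k_\nu)}\,Y^iz,\qquad
k_1,\dots,k_\nu\ge1,\quad i+k_1+\dots+k_\nu=j .
\]
Here $|U^{(k)}|\le C\la x\ra$ and $i+2\nu\le2j$. By \eqref{zeta}, the
coefficient of $Y^iz$ is at most $C\epsilon^{-j-1/2}\la x\ra^{-1}$. Therefore,
for $l\le2$,
\begin{equation}
\label{ubound}
|\tau|\,\|\partial_\tau^lu\|_{H^\ell}+\|\partial_\tau^lu\|_{H^{\ell+1}}
\le C\epsilon^{-\ell-9/2}N(\tau).
\end{equation}

{\it Fourth step: the last term.}
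We have $i\tau u+\partial_x(\zeta u)=g^\sharp/\zeta$. The sum of
$1/(\zeta(v-\zeta))$ over the two roots $\zeta$ is $1/(\sH-E)$. Hence, by
\eqref{key}, the functions
\[
\hat\chi_E=\sum_\zeta\frac u{v-\zeta},\qquad
\hat\beta_E=\frac1{i\tau}\sum_\zeta\partial_xu
\]
satisfy $(i\tau+D)\hat\chi_E=g^\sharp/(\sH-E)+i\tau\hat\beta_E$. By
\eqref{zeta}, $\|(v-\zeta)^{-1}\|_{C^1_b}\le C\epsilon^{-5/2}$. By
\eqref{ubound} and Plancherel's theorem, all the required norms of
$(\chi_E,\beta_E)$ are at most $C\epsilon^{-\ell-7}\|g\|_{L^2H^\ell}$.

We now use the Helffer-Sj\"ostrand formula \cite{HS}. Let $\tilde\psi(E)$ be the
Taylor polynomial of order $2\ell-4$ of $\psi$ at $\Re E$, evaluated at $E$ and
cut off to $|\Im E|\le1$. Then
\[
|\bar\partial\tilde\psi(E)|\le C|\Im E|^{2\ell-4},\qquad
\psi(\sH)=\frac1\pi\int_{\mathbb C}\frac{\bar\partial\tilde\psi(E)}{\sH-E}
\ud A(E),
\]
where $A$ is the area measure. Since $2\ell-4\ge\ell+7$, the integral
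\[
(\chi_2,\beta)=\frac1\pi\int_{\mathbb C}\bar\partial\tilde\psi(E)\,
(\chi_E,\beta_E)\ud A(E)
\]
converges in the required norms. We take $\chi=\chi_1+\chi_2$.
\end{ProofOf}

\subsection{Convergence of the distribution of the action}

\begin{lemma}
\label{action}
For every $\phi\in C_c^\infty(0,\infty)$, the quantity
\[
\mathcal A(t)=\int\phi\Big(I_{U(t)}\big(v^2/2+U(t,x)\big)\Big)\ud f(t)
\]
has a limit as $t\to\infty$.
\end{lemma}

\begin{ProofOf}{Lemma \ref{action}}
Along a characteristic, the energy $v^2/2+U(t,x)$ varies at the rate
$\partial_t\Phi$. By \eqref{dI},
\[
\dot{\mathcal A}=\int B_{U(t)}\partial_t\Phi(t)\ud f(t).
\]
Put $e_j=\|e\|_{L^2(j,j+1)}$. This sequence is square summable by Lemma
\ref{L2}, and $|\mathcal A(t)-\mathcal A(j)|\le Ce_j$ on $[j,j+1]$. It is
therefore enough to prove that $\sum|\mathcal A(j+1)-\mathcal A(j)|<\infty$. By
\eqref{BLip},
\[
\mathcal A(j+1)-\mathcal A(j)=\Lambda_j+O(e_j^2),\qquad
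\Lambda_j=\int_j^{j+1}\!\!\int B_{U(j)}\partial_t\Phi(t)\ud f(t)\ud t .
\]
Apply Lemma \ref{obs}, translated in time by $j$, to $U(j)$ and
$g=\mathbf 1_{[j,j+1]}\partial_t\Phi$. We obtain $\chi_j$ and $\beta_j$. Along a
characteristic of the true potential $U(t)$, the derivative of $\eta\chi_j$ is
\[
\eta'\chi_j+B_{U(j)}g+\eta\,\partial_t\beta_j
-\eta\,\partial_x\big(\Phi(t)-\Phi(j)\big)\partial_v\chi_j .
\]
Its integral over $\R_+$ is zero. We integrate this identity against $f_0$. By
Lemma \ref{L2},
\[
\int\la\partial_t\beta_j,\eta\rho\ra\ud t
=-\int\la(1-\partial_t)\beta_j,m\ra\ud t .
\]
It follows that
\begin{align*}
|\Lambda_j|\le{}&C\int_0^1\|\chi_j\|_\infty\ud t
+\int\|(1-\partial_t)\beta_j\|_{H^\ell}\|m\|_{H^{-\ell}}\ud t
+C\int_0^\infty\|\chi_j(t)\|_{C^1_b}\Big|\int_j^te\Big|\ud t\\
\le{}&Ce_j\bigg[\la j\ra^{-2}
+\Big(\int\frac{\|m(t)\|^2_{H^{-\ell}}}{\la t-j\ra^4}\ud t\Big)^{1/2}
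+\int_0^\infty\frac{e(t)}{\la t-j\ra^{3/2}}\ud t\bigg].
\end{align*}
For the last term we used Fubini's theorem and the bound
\[
\int_{|t-j|\ge s}\|\chi_j(t)\|_{C^1_b}\ud t\le Ce_j\la s\ra^{-3/2}.
\]
Each of the three terms in the bracket is square summable in $j$, by Lemma
\ref{L2} and Young's inequality. Hence $\sum|\Lambda_j|<\infty$.
\end{ProofOf}

\subsection{Proof of Theorem \ref{conv}}

It remains to see that the distribution of the action determines the stationary
state. We write $\la b\ra_{U,I}$ for the average of $b(x)$ on the orbit of $U$
with action $I$.

\begin{lemma}
\label{lip}
There is $C_0$, depending only on $K_\pm$, such that for all $U_0,U_1\in\cU$,
$I\ge0$ and $b\in C^1_b$,
\[
|\la b\ra_{U_1,I}-\la b\ra_{U_0,I}|\le C_0\|b'\|_\infty\|U_1'-U_0'\|_\infty .
\]
\end{lemma}

\begin{ProofOf}{Lemma \ref{lip}}
All constants depend only on $K_\pm$. By continuity we may assume $I>0$. Put
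$g=U_1-U_0$, $\gamma=\|g'\|_\infty$ and $U_\lambda=U_0+\lambda g$. Consider the
orbit of $U_\lambda$ with action $I$. Let $x_-<x_+$ be its turning points,
$L=x_+-x_-$, and let $S$ be its half-period. Let $Q(t)$ be the motion starting
from $(x_+,0)$. By uniform convexity, $|U_\lambda'(x_\pm)|\ge L/C$,
$|\dot Q|\le CL$ and $S\le C$.

Since the action is fixed, \eqref{dI} gives
$U_\lambda'(x_+)\,\partial_\lambda x_+=\la g\ra-g(x_+)$. Thus
$|\partial_\lambda x_+|\le C\gamma$. Gronwall's lemma then yields
$|\partial_\lambda Q|+|\partial_\lambda\dot Q|\le C\gamma$ on $[0,S]$.
Differentiating $\dot Q(S)=0$, we get
$|U'_\lambda(x_-)\,\partial_\lambda S|\le C\gamma$, so that
$|\partial_\lambda S|\le C\gamma/L$. Consequently, for $0\le s\le1$, the total
derivative of $Q(sS)$ with respect to $\lambda$ is at most $C\gamma$. We
conclude since $\la b\ra_{U_\lambda,I}=\int_0^1b(Q(sS))\ud s$.
\end{ProofOf}

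\begin{ProofOf}{Theorem \ref{conv}}
Take $\delta=\min(K_-/4,1/(2C_0))$. The orbit of $f$ is tight. Let
$f^*=\lim f(t_k)$ be a limit point. By Theorem \ref{main}, it is invariant under
the flow of $U^*=V-\kappa\Sigma*\rho^*\in\cU$. Moreover $U(t_k)-U^*\to0$ in
$C^2_b$.

Let $\nu$ be the image of $f^*$ under the action of $U^*$. By Lemma
\ref{action}, the restriction of $\nu$ to $(0,\infty)$ does not depend on the
limit point. Its total mass is $\mm$, so $\nu$ itself does not depend on the
limit point. Each orbit carries a unique invariant probability measure. Hence
$f^*$ is determined by $U^*$ and $\nu$, and
\[
\int b\ud\rho^*=\int\la b\ra_{U^*,I}\ud\nu(I).
\]
Take two limit points, with potentials $U_0,U_1$ and densities
$\rho_0^*,\rho_1^*$. Lemma \ref{lip}, applied to $b=\Sigma'(x-\cdot)$, gives
\[
\|U_1'-U_0'\|_\infty=\kappa\|\Sigma'*(\rho^*_1-\rho^*_0)\|_\infty
\le C_0\kappa\mm\|\Sigma''\|_\infty\|U_1'-U_0'\|_\infty
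\le\tfrac12\|U_1'-U_0'\|_\infty .
\]
So the two flows coincide, and the two limit points are equal.
\end{ProofOf}

\section{Application: the $N$-particle system}\label{sec6}

We use Loomis' theorem \cite{Lo}: a bounded and uniformly continuous function on
$\R$, whose Fourier transform has countable support, is almost periodic. We
write $\mathbf M$ for the mean of an almost periodic function.

\begin{ProofOf}{Theorem \ref{part}}
Condition {\bf(W)} entered the proof of Theorem \ref{main} only through
\eqref{slow}. The $q_j$ are bounded and Lipschitz. Along a subsequence of any
sequence $t_k\to\infty$, the functions $q_j(t_k+\cdot)$ thus converge locally
uniformly to some $q_j^*$. It suffices to show that the $q_j^*$ are constant:
this gives \eqref{slow}, and then $\dot q_j\to0$ by Lemma \ref{omega}.

For a continuous function $b$, set $g_b(t)=\frac1N\sum_jb(q_j^*(t))$. By
Proposition \ref{energy}, the support of $\hat g_b$ lies in $Z\cup\{0\}$ when
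$b=e^{-i\xi\cdot x}$. By the Stone-Weierstrass theorem, this holds for every
$b$. Hence $g_b$ is almost periodic, and $\mathbf M(g_b)=\int b\ud\bar\rho$ for
some probability measure $\bar\rho$.

Let $b\ge0$, and write $g_b=g_0+g_1$ with $g_0=\mathbf M(g_b)$. The frequencies
of $g_1$ lie in the symmetric set $Z$, and no three of them add up to zero. By
approximation with Bochner-Fej\'er polynomials, $\mathbf M(g_1^3)=0$. Therefore
\[
0\le\mathbf M\big(g_b\,(g_1-g_0)^2\big)=g_0\big(g_0^2-\mathbf M(g_1^2)\big).
\]
If $g_0=0$, then $g_b=0$, since $g_b$ is non negative and almost periodic. In
all cases $\mathbf M(g_b^2)\le2g_0^2$. As $g_b^2\ge g_{b^2}/N$, we obtain
\[
\int b^2\ud\bar\rho\le2N\Big(\int b\ud\bar\rho\Big)^2 .
\]
This extends to indicator functions. Every Borel set thus has measure $0$ or at
least $1/(2N)$, so $\bar\rho$ has finite support. Take $b\geq0$ vanishing exactly
on this support. Then $g_0=0$, hence $g_b=0$. The continuous functions $q^*_j$
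take finitely many values, so they are constant.
\end{ProofOf}

\section{Appendix}

We prove the three points of Proposition \ref{sharp}.

\subsection*{A) Periodic solutions without the Wiener condition}

Multifrequency solutions caused by zeros of a form factor also occur for the
Klein-Gordon equation \cite{KK}. Here we take $0\le G\in C_c^\infty(\R)$ with
$G(0)>0$, a small $\epsilon>0$, and
\[
f(t)=G\Big(\frac{|x|^2+|v|^2}2\Big)\big(1+\epsilon(x_1\cos t-v_1\sin t)\big).
\]
This function is transported by the flow of $|x|^2/2$. Its density is
$\rho^0+\rho^1\cos t$, with $\rho^1\ne0$. Choose
$V=|x|^2/2+\kappa\Sigma*\rho^0+C\ge0$. Then $f$ is a solution as soon as
$\Phi=-\kappa\Sigma*\rho^0$.

First take $\hat P=-(\omega^2-1)^2(1+\omega^2)^{-4}$, so that $Z=\{\pm1\}$ and
$p$ decays exponentially. We have
\[
\int_0^\infty p(t)e^{\pm it}\ud t
=\int\frac{\omega^2w(\omega)}{\omega^2-1}\ud\omega
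=\frac1{2\pi}\int\frac{\omega^4-\omega^2}{(1+\omega^2)^4}\ud\omega=0,
\]
by the change of variable $\omega\mapsto1/\omega$. Also $\int_0^\infty p=\kappa$.
Hence $\Phi_0(t)=-\int_t^\infty p(s)\Sigma*\rho(t-s)\ud s$ satisfies {\bf(H3)}
and gives $\Phi=-\kappa\Sigma*\rho^0$.

For \eqref{VW}, take $n=3$, $c=1$ and $\sigma_2(y)=b(|y|)/|y|$, where
$0\le b\in C_c^\infty(0,\infty)$ satisfies $\int b(s)\sin s\ud s=0$. The function
\[
\Theta(y)=\frac1{|y|}\int_{|y|}^\infty\sin(s-|y|)\,b(s)\ud s
\]
belongs to $C_c^\infty(\R^3)$ and solves $(\Delta+1)\Theta=\sigma_2$. Thus
\[
\Psi=-(\sigma_1*\rho^0)\Gamma+\cos t\,(\sigma_1*\rho^1)\Theta
\]
is a finite energy solution of the wave equation. It gives
$\Phi=-\kappa\Sigma*\rho^0$ provided that
\[
\int\Theta\sigma_2\ud y=4\pi\iint_{s<s'}\sin(s'-s)\,b(s)b(s')\ud s\ud s'=0 .
\]
Let $b=b_1+\lambda b_2$, where $b_1,b_2$ are narrow bumps of integral one,
centred at $\pi/2$ and at $s_2\in[5\pi/4,7\pi/4]$. The condition
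$\int b\sin=0$ determines $\lambda>0$ as a continuous function of $s_2$. The
double integral is then close to $\lambda\sin(s_2-\pi/2)$, which changes sign on
this interval. So it vanishes for some $s_2$.

\subsection*{B) A particle which does not converge}

We adapt the classical spiral example for gradient flows \cite{PdM}. For $n=3$,
the kernel $p$ is smooth and compactly supported \cite[Remark 2.4]{Va}. Set
$\vartheta=\log(t+e^{10})$ and
$q=(1+1/\vartheta)(\cos\vartheta,\sin\vartheta)$. This curve is a one-particle
solution with $\Phi_0=0$ if
\[
\nabla V(q(t))=F(t):=-\ddot q(t)
+\int_0^tp(s)\nabla\Sigma\big(q(t)-q(t-s)\big)\ud s .
\]
Since $\nabla\Sigma(0)=0$, we have $\partial_\vartheta^kF=O(e^{-\vartheta})$ for
every $k$. Extend $F$ smoothly to $\vartheta\ge9$. The formula
\[
x=(1+1/\vartheta+u)(\cos\vartheta,\sin\vartheta),\qquad
\vartheta>9,\quad|u|<\vartheta^{-2},
\]
defines coordinates near the spiral. In this region we put
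\[
V_1=\chi_1(\vartheta)\,\chi_2(\vartheta^2u)
\Big(-\int_\vartheta^\infty F\cdot\partial_\vartheta q\ud\vartheta'
+u\,F\cdot\frac q{|q|}\Big).
\]
Here $\chi_1$ is smooth, vanishes near $9$ and equals $1$ on $[10,\infty)$, while
$\chi_2\in C_c^\infty(-1,1)$ equals $1$ near $0$. Then $\nabla V_1(q)=F$ for
$t\ge0$. All the derivatives of $V_1$ tend to $0$ as $\vartheta\to\infty$, so its
extension by zero belongs to $C_c^\infty(\R^2)$. We obtain $V\geq0$ by adding a
constant and a confining function which vanishes for $|x|\le2$. The particle
accumulates on the unit circle.

\subsection*{C) The assumptions of Theorem \ref{conv}}

Take $p(t)=e^{-t}$ for $t>0$, so that $\kappa=1$. Take
$\Sigma=\Sigma_0\cos x$ with $\hat\Sigma_0=\la\xi\ra^{-2\ell}$. These kernels
satisfy {\bf(C)}. The function $\Sigma$ is smooth on $(0,\infty)$, takes negative
values and tends to $0$. Hence $\Sigma'>0$ and $\Sigma''>0$ on some interval
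$[2x_1,2x_2]\subset(0,\infty)$. We can therefore choose an even $V$ as in
{\bf(C)} with $V'(x)=\frac12\Sigma'(2x)$ on $[x_1,x_2]$. Set
\begin{gather*}
q(t)=\frac{x_1+x_2}2+\frac{x_2-x_1}2\sin\log(1+t),\\
F(t)=\ddot q+V'(q)-\frac12\int_0^te^{s-t}
\big[\Sigma'(q(t)-q(s))+\Sigma'(q(t)+q(s))\big]\ud s .
\end{gather*}
Both $F$ and $F'$ are $O((1+t)^{-1})$. Let $\chi\in C_c^\infty$ be even, with
$\chi'=1$ on $[x_1,x_2]$. Then $\Phi_0=-F(t)\chi(x)$ satisfies {\bf(C)}, and
$\frac12(\delta_{(q,\dot q)}+\delta_{(-q,-\dot q)})$ is a solution. Its density
does not converge.

Finally, let $V$ be smooth, convex, confining and equal to $0$ on $[-1,1]$.
Consider one particle of any mass $\mm$, with $q(t)=\sin\log(1+t)$. The same
construction applies, with $\chi'=1$ on $[-1,1]$ and
\[
F(t)=\ddot q-\mm\int_0^te^{s-t}\Sigma'(q(t)-q(s))\ud s .
\]
This ends the proof of Proposition \ref{sharp}.

\end{document}
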